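# The Complexity of Modal Logics with Forbidden Subframes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A universal first-order frame condition forbids finitely many induced subframes. Such conditions can define undecidable modal logics, and no algorithm recognizes the ones that do. We determine the complexity of every modal logic defined by one forbidden subframe: Satisfiability is PSPACE-, EXPTIME-, NEXPTIME-, or coRE-complete, and the four cases can be read off from the edges of the forbidden frame. We also prove a dichotomy for arbitrary finite sets of forbidden forests: The logic is undecidable if each forest has a component with at least three worlds, and has an exponential model property otherwise.

## 1 Introduction

Many modal logics used in computer science are obtained by restricting the admissible frames with a universal first-order formula. Reflexivity, symmetry, and transitivity are standard examples. Hemaspaandra and Schnoor [7, 8] proposed to classify the complexity of all such logics, and showed that one of them is undecidable.

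Two large families have since turned out to be decidable throughout: the Horn conditions [13] and the conditions that imply transitivity [12]. On the undecidable side, the literature offers specially constructed formulas. Michaliszyn [11] recently proved that the two sides cannot be separated by an algorithm. An effective classification is therefore possible only for restricted families, and one would like to have natural families in which the border can actually be drawn.

We draw it for the most basic family. A universal formula says that finitely many finite frames do not occur as induced subframes, so the basic case is that of a single forbidden frame $H$. We determine the complexity of satisfiability for every $H$. In particular, the problem is undecidable exactly when $H$ is a forest in which two edges meet.

Forests play a special role because modal logic has the tree model property: A class that contains all trees has the logic $\mathsf K$. We show that the same border holds for any finite set of forbidden forests, for local and for global satisfiability, and that it coincides with the border of the finite model property.

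Undecidability thus requires no special construction of the frame condition. Excluding *any* tree with at least three worlds produces it, and each of these logics is axiomatized by one Sahlqvist formula. Section 4 states the results, and Section 5.1 gives an overview of the proofs.

## 2 Preliminaries

Modal formulas are built from variables with $\neg$, $\wedge$, and $\Box$, and $\Diamond$ abbreviates $\neg\Box\neg$. A *frame* is a nonempty directed graph $(W,R)$, where loops are allowed. Models and satisfaction are defined as usual [2]. A formula is *globally* satisfied in a model if it holds at every world. Two worlds are *adjacent* if there is an edge between them in some direction. An edge $xRx'$ is *one-way* if $x'Rx$ fails.

Subframes are always induced. For a finite set $\mathcal H$ of finite frames, a frame is *$\mathcal H$-free* if none of its subframes is isomorphic to a member of $\mathcal H$. This is a universal first-order condition. We write $\mathsf K(\mathcal H)$ for the logic of the $\mathcal H$-free frames and study the following problem.

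> *Problem:* $\mathsf K(\mathcal H)$-SAT
> *Input:* A modal formula $\varphi$
> *Question:* Does $\varphi$ hold at some world of a model based on an $\mathcal H$-free frame?

We omit the braces when $\mathcal H=\{H\}$. *Global* satisfiability asks that $\varphi$ hold at all worlds, and the *finite* variants of both problems ask for a finite model. Satisfiability and global satisfiability are in coRE, since they are instances of first-order satisfiability.

A *tree* is a finite frame with a root from which each world is reached by exactly one walk. Trees therefore have no loops, no two-way edges, and no shortcuts. A *forest* is a disjoint union of finitely many trees, its *components*. Subframes of forests are forests. A forest is *thick* if two of its edges share a world, that is, if some component has at least three worlds. Otherwise it is *thin*.

## 3 Relation with previous work

Hemaspaandra [6] found a universal condition with undecidable global satisfiability. Hemaspaandra and Schnoor [8] obtained the same for local satisfiability without using equality. Their proof forces a world that sees the entire grid. Our "hub" serves the same purpose.

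The closest result is that of Kieroński, Michaliszyn, and Otop [9], who give an undecidable condition with three variables. Their clause requires the one-way successors of a world to be adjacent, so it is a near relative of forbidding the three-world fork. The idea of exempting two-way edges from a constraint is theirs, and they also build the grid from worlds labelled with their coordinates modulo a constant. In [9] the frame condition is chosen to suit the reduction. Here the condition is given, so the reduction has to work with an arbitrary forest while avoiding all other forbidden forests.

For Horn conditions, satisfiability is in PSPACE [13]. For universal classes of transitive frames it is in NEXPTIME [12]. These theorems do not apply to our classes, apart from trivial cases. Our decidability proof instead uses the absence of large induced matchings.

The axioms in Corollary 3 are non-transitive versions of Fine's subframe formulas [4]. Subframe logics without transitivity were studied by Wolter [18]. Fine proved that all subframe logics above $\mathsf{K4}$ have the finite model property. Our results show that above $\mathsf K$, this fails for all but two of the axioms given by trees.

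## 4 Main Results

**Theorem 1.** *Let $H$ be a finite frame. Then $\mathsf K(H)$-SAT is*

1. *PSPACE-complete if $H$ is not a forest, has no edges, or is the tree with two worlds,*
2. *EXPTIME-complete if $H$ is a forest with exactly one edge and at least three worlds,*
3. *NEXPTIME-complete if $H$ is a thin forest with at least two edges,*
4. *coRE-complete if $H$ is a thick forest.*

**Theorem 2.** *Let $\mathcal H$ be a finite nonempty set of forests.*

1. *If all members of $\mathcal H$ are thick, then satisfiability and global satisfiability over $\mathcal H$-free frames are coRE-complete, their finite variants are undecidable, and $\mathsf K(\mathcal H)$ lacks the finite model property.*
2. *If some member of $\mathcal H$ is thin, then every formula $\varphi$ that is (globally) satisfiable over $\mathcal H$-free frames is (globally) satisfiable in such a frame of size $2^{O(|\varphi|)}$. All four problems are then in NEXPTIME.*

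The smallest frames whose exclusion gives undecidability are thus the three-world chain and the three-world fork. Theorem 1(3) shows that the bound in Theorem 2(2) cannot be improved in general. We do not classify sets that mix forests with other frames.

For a tree $T$, take a variable $p_s$ for each world $s$, and define from the leaves upwards

$$\delta_s=p_s\wedge\bigwedge_{s'\ne s}\neg p_{s'}\wedge\bigwedge_{\text{not }sRs'}\Box\neg p_{s'}\wedge\bigwedge_{sRs'}\Diamond\delta_{s'}.$$

Let $\alpha_T$ be $\neg\delta_s$ for the root $s$.

**Corollary 3.** *For a finite nonempty set $\mathcal H$ of trees, the following are equivalent: The logic $\mathsf K\oplus\{\alpha_T\mid T\in\mathcal H\}$ is decidable; it has the finite model property; some $T\in\mathcal H$ has at most two worlds.*

*Proof.* If $\alpha_T$ fails at a world, then witnesses for the diamonds form a subframe isomorphic to $T$. Conversely, such a subframe refutes $\alpha_T$ when each $p_s$ is true only at the copy of $s$. So $\alpha_T$ defines the $T$-free frames. Each $\delta_s$ is built from variables and negative formulas with $\wedge$ and $\Diamond$, so $\alpha_T$ is a Sahlqvist formula. By Sahlqvist's completeness theorem [16], the logic equals $\mathsf K(\mathcal H)$, and Theorem 2 applies. ∎

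**Corollary 4.** *The logic of any subframe-closed class of frames either is $\mathsf K$ or contains an undecidable logic $\mathsf K\oplus\alpha_T$.*

*Proof.* If the logic is not $\mathsf K$, then the class misses some tree. Its frames are then $T$-free for every tree $T$ that extends this one. Choose $T$ with at least three worlds. ∎

## 5 Proof of the main results

### 5.1 Tilings and the plan of the proof

A *tile system* is a finite set of tiles with a horizontal and a vertical matching relation. We use the following result of Berger [1] and of Gurevich and Koryakov [5].

**Theorem 5.** *The set of tile systems that tile $\mathbb N^2$ is coRE-complete. The systems that tile some torus $\mathbb Z_m^2$ are recursively inseparable from those that do not tile $\mathbb N^2$.*

The proof of Theorem 2(1), in Sections 5.2–5.6, has four ingredients.

1. A modal formula can label worlds with *sorts* and prescribe which sorts may see each other. It can thereby request a copy of a forbidden forest in which only one pair of worlds may receive a further edge. That edge must then be present.
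2. Forced edges of this kind close the squares of a grid. They also keep the entire grid within a fixed distance of the initial world, so that a local formula can control it.
3. In the intended model, we join unrelated sorts by edges in both directions. A forest cannot contain such a pair, so the different uses of the forbidden forest do not interfere.
4. We work with a member of $\mathcal H$ that is minimal for a suitable order, and show that all forests in the intended model are smaller.

Section 5.7 proves Theorem 2(2). Sections 5.8–5.10 prove the first three cases of Theorem 1. Its fourth case is an instance of Theorem 2(1).

### 5.2 Choosing the forbidden forest

We compare finite multisets by listing their elements in decreasing order and comparing the lists lexicographically, a proper prefix being smaller. This is the multiset order of Dershowitz and Manna [3]. Replacing an element by any finite number of smaller elements, possibly none, decreases a multiset. We write $+$ for multiset union.

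**Definition 6.** A *branch* of a tree consists of a child of the root and all its descendants. The *rank* $r(T)$ of a tree is the multiset of the sizes of its branches. The rank of a forest is the multiset of the ranks of its components.

A tree $S$ that is a proper subframe of a tree $T$ has smaller rank. Indeed, if $S$ contains the root of $T$, then branches have been shrunk or deleted. Otherwise, $S$ lies in one branch of $T$, which is larger than every branch of $S$.

Until the end of Section 5.6, all members of $\mathcal H$ are thick. Fix $H\in\mathcal H$ of least rank and a component $T$ of $H$ with at least three worlds. Let $Z$ be the possibly empty rest of $H$. We mark three worlds $u,v,w$ of $T$.

- *Fork case:* The root has at least two children. Let $u$ be the root, and let $v,w$ be two of its children. In any frame, $a\rhd b$ means $aRb$.
- *Chain case:* The root has one child. Let $v$ be the root, $u$ its child, and $w$ a child of $u$. In any frame, $a\rhd b$ means $bRa$.

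In both cases $u\rhd v$ and $uRw$. Deleting these two edges splits $T$ into trees $T_u,T_v,T_w$ with roots $u,v,w$. In the chain case $T_v=\{v\}$.

### 5.3 Expressing the grid: The frame

Let $\Lambda$ be $\mathbb N^2$ or a torus $\mathbb Z_{4m}^2$. Put $e_1=(1,0)$ and $e_2=(0,1)$. Put $e_3=e_1-e_2$ in the fork case and $e_3=-e_1-e_2$ in the chain case. The vectors $\pm e_1,\pm e_2,\pm e_3$ are called *steps*. Throughout, $g$ ranges over $\mathbb Z_4^2$ and $i$ over $\{1,2\}$.

**Definition 7.** The *core* has the following worlds, sorts, and edges.

- Each $p\in\Lambda$ is a *grid world* of sort $p\bmod 4$. For $j\in\{1,2,3\}$, it has an edge to $p+e_j$ if this point is in $\Lambda$.
- The *hub* $y$ has sort $Y$, and $p\rhd y$ for every grid world $p$.
- In the fork case only, each grid world $p$ of sort $g$ has *relays* $x_{p,i}$ of sort $X_{g,i}$ and *stubs* $d_{p,i}$ of sort $D_{g,i}$. There are edges $p\to x_{p,i}\to p+e_i$ and $x_{p,i}\to d_{p,i}$, and edges in both directions between $x_{p,i}$ and $y$.

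The *rules* are the triples of sorts $(A,B,C)$ in the following table. For each rule, the core has edges of the kinds $A\rhd B$ and $A\to C$. The last column lists all other kinds of core edges among these three sorts.

| Rule | Case | $(A,B,C)$ | Other edges |
|---|---|---|---|
| 1 | both | $(g,\ Y,\ g+e_i)$ | $g+e_i\rhd Y$ |
| 2 | fork | $(g,\ g+e_2,\ g+e_1)$ | $g+e_2\to g+e_1$ |
| 3 | fork | $(g+e_2,\ g+e_1,\ g+e_1+e_2)$ | $g+e_1\to g+e_1+e_2$ |
| 4 | fork | $(g,\ X_{g,i},\ g+e_i)$ | $X_{g,i}\to g+e_i$ |
| 5 | fork | $(g,\ Y,\ X_{g,i})$ | $X_{g,i}\to Y$ and $Y\to X_{g,i}$ |
| 6 | fork | $(X_{g,i},\ Y,\ D_{g,i})$ | $Y\to X_{g,i}$ |
| 7 | chain | $(g+e_2,\ g,\ g+e_1+e_2)$ | $g+e_1+e_2\to g$ |
| 8 | chain | $(g,\ g+e_1+e_2,\ g+e_1)$ | $g+e_1\to g+e_1+e_2$ |

Different values of $g$ and $i$ give different rules. The sorts $A,B,C$ will play the roles of $u,v,w$. We now supply the remaining worlds of $H$.

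**Definition 8.** The frame $G_\Lambda$ is obtained from the core in three steps.

1. For every rule $\varrho=(A,B,C)$, make each core world of sort $A$ the root of its own new copy of $T_u$. Do the same for $B$ and $T_v$, and for $C$ and $T_w$. The new worlds are *auxiliary*, and the copies of an unmarked world $s$ of $T$ get the sort $(\varrho,s)$. The *sorts of $\varrho$* are $A$, $B$, $C$, and all $(\varrho,s)$.
2. Add one copy of $Z$, with a new sort for each of its worlds. Add one world $o$ of a new sort $O$.
3. Call two sorts *linked* if they are equal, or are sorts of a common rule, or if one is a sort of $Z$ and the other is not $O$. Add edges in both directions between all worlds whose sorts are not linked.

Every edge present before the third step joins two distinct linked sorts. The third step adds no edges between linked sorts.

### 5.4 Properties of the frame

The worlds of a forest in $G_\Lambda$ have pairwise linked sorts, since a forest has no two-way edges. This leaves very few possibilities.

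**Lemma 9.** *Let $S$ be a tree that is a subframe of $G_\Lambda$ and consists of core worlds. Then $S$ has at most two worlds, or we are in the chain case and $S$ consists of $y$ and children of $y$.*

*Proof.* Let $a,b,c\in S$ be distinct, with $a$ and $c$ adjacent to $b$. Then $a$ and $c$ are not adjacent. It suffices to show that we are in the chain case and $b=y$.

Suppose that all three are grid worlds. Then $c-a$ is a sum of two steps. Since the sorts of $a$ and $c$ are linked, this sum is congruent modulo 4 to zero or to a step. The difference of the two vectors has coordinates between $-3$ and $3$, so it vanishes. Hence $a$ and $c$ are equal or adjacent, a contradiction.

In the chain case, one of the three worlds is therefore $y$. It is adjacent to the other two, so $b=y$.

In the fork case, we exclude the other core worlds in turn.

- A stub $d_{p,i}$ has only one neighbour in the core. It would thus be an end of the path, with $b=x_{p,i}$. The other end cannot be $y$, which has a two-way edge to $b$. It cannot be $p$ or $p+e_i$, whose sorts are not linked with that of the stub.
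- If $y$ occurs, then no relay does. The other two worlds are then grid worlds, with edges to $y$. Either $y=b$ has two parents, or $a$ and $c$ are adjacent.
- If $b=x_{p,i}$, then $\{a,c\}=\{p,p+e_i\}$, and these worlds are adjacent.
- If an end is a relay, say $a=x_{p,i}$ with $p$ of sort $g$, then $b\in\{p,p+e_i\}$. The sort of $c$ is linked with $X_{g,i}$, so it is $X_{g,i}$, $g$, or $g+e_i$. Since $c$ is a neighbour of $b$, comparing coordinates modulo 4 gives $c\in\{x_{p,i},p,p+e_i\}$. So $c$ is equal or adjacent to $a$. ∎

**Lemma 10.** *The frame $G_\Lambda$ is $\mathcal H$-free.*

*Proof.* Let $F$ be a forest that is a subframe of $G_\Lambda$. If $o\in F$, then $F=\{o\}$, which is not thick. Otherwise, each component of $F$ is contained in $Z$ or disjoint from $Z$. We show that every component $S$ of the second kind has $r(S)<r(T)$. It follows that $F$ has smaller rank than $H$, and so is not isomorphic to a member of $\mathcal H$.

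If $S$ has no core world, then it is isomorphic to a proper subframe of $T$. Otherwise, its core worlds form a tree $S_0$ containing the root of $S$, and Lemma 9 applies to $S_0$.

If $S$ has an auxiliary world, created for the rule $\varrho=(A,B,C)$, then all sorts in $S$ are sorts of $\varrho$. For $a\in S_0$, let $T(a)$ be the tree attached to $a$ for $\varrho$. If $S$ has no auxiliary world, let $T(a)=\{a\}$. In both situations $S$ is covered by the trees $T(a)$.

In the chain case, $r(T)=\{|T_u|+|T_w|\}$. By Lemma 9, each branch of $S$ lies in a single $T(a)$. Its size is thus at most $\max(|T_u|,|T_w|)$, and so $r(S)<r(T)$.

In the fork case,
$$r(T)=r(T_u)+\{|T_v|,|T_w|\}.$$
If $|S_0|=1$ or $S=S_0$, then $S$ is isomorphic to a proper subframe of $T$. Otherwise, $S_0$ is a one-way edge $a\to b$ between two of the sorts $A,B,C$. The table shows that $b$ does not have sort $A$. Assume that it has sort $C$; the argument for $B$ exchanges $v$ and $w$. Then $r(S)\le r(T(a))+\{|T_w|\}$. If $a$ has sort $A$, this bound is $r(T_u)+\{|T_w|\}<r(T)$. If $a$ has sort $B$, it is
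$$r(T_v)+\{|T_w|\}<\{|T_v|,|T_w|\}\le r(T).\qquad∎$$

### 5.5 Expressing the grid: Modal aspects

Call a pair of sorts $(A,B)$ *allowed* if $G_\Lambda$ has an edge from a world of sort $A$ to one of sort $B$. This does not depend on $\Lambda$. We use sorts and tiles as propositional variables.

**Definition 11.** For a tile system, let $\chi$ be the conjunction of the following formulas.

1. Exactly one sort holds.
2. $A\to\Box\neg B$, for each pair $(A,B)$ that is not allowed.
3. $A\to\Diamond B$, for each allowed pair $(A,B)$ that is not of the form $(g,g+e_3)$.
4. A world of sort $g$ carries exactly one tile. This tile matches the tiles of its successors of sort $g+e_1$ horizontally, and those of sort $g+e_2$ vertically.

Let $\varphi=O\wedge\bigwedge_{j=0}^{|H|+6}\Box^j\chi$.

A tiling of $\Lambda$ turns $G_\Lambda$ into a model that satisfies $\chi$ globally. Every model that satisfies $\chi$ globally has a world of sort $O$, by item 3, and $\varphi$ holds there.

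For the converse, fix an $H$-free model with a world $o_0$ satisfying $\varphi$. The *depth* of a world is the length of a shortest walk from $o_0$ to it. So $\chi$ holds at all worlds of depth at most $|H|+6$.

**Lemma 12.** *Let $\varrho=(A,B,C)$ be a rule. Let $a,b,c$ be worlds of sorts $A,B,C$ and of depth at most 6, with $a\rhd b$ and $aRc$. Then one of the edges in the last column of the table is present among $a,b,c$.*

*Proof.* Let $a,b,c$ represent $u,v,w$. Going down $T$, use item 3 to represent each unmarked world $s$ by a world of sort $(\varrho,s)$ that is a successor of the representative of its parent. In the same way, represent $Z$ by worlds of the corresponding sorts, starting with successors of $o_0$. All representatives satisfy $\chi$. They have different sorts, so they are distinct.

Their sorts are pairwise linked. The allowed pairs among these sorts are therefore those given by the edges of $H$ and those in the last column. By item 2, if no edge from the last column is present, the representatives induce a copy of $H$. ∎

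### 5.6 coRE-hardness

By item 3, there are worlds $p_0$ of sort $(0,0)$ and $y_0$ of sort $Y$, both of depth at most 2, with $p_0\rhd y_0$. Call a world $p$ *anchored* if it has a grid sort, has depth at most 4, and satisfies $p\rhd y_0$. The following lemma is what allows a local formula to control the whole grid.

**Lemma 13.** *If $p$ is anchored and has sort $g$, then every successor $p'$ of $p$ of sort $g+e_i$ is anchored.*

*Proof.* Rule 1, applied to $(p,y_0,p')$, gives $p'\rhd y_0$. In the chain case this means $y_0Rp'$, and we are done.

In the fork case, choose a successor $x$ of $p$ of sort $X_{g,i}$, and a successor $d$ of $x$ of sort $D_{g,i}$. Their depths are at most 6. Rule 4, applied to $(p,x,p')$, gives $xRp'$. Rule 5, applied to $(p,y_0,x)$, gives $y_0Rx$ or $xRy_0$. If $xRy_0$, then Rule 6, applied to $(x,y_0,d)$, gives $y_0Rx$ as well. Thus $y_0RxRp'$, and $p'$ has depth at most 4. ∎

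**Lemma 14.** *If $\varphi$ has an $H$-free model, then the tile system tiles $\mathbb N^2$.*

*Proof.* Put $f(0,0)=p_0$. Choose $f(0,l+1)$ as a successor of $f(0,l)$, and $f(k+1,l)$ as a successor of $f(k,l)$, so that $f(k,l)$ has sort $(k,l)\bmod4$. Item 3 and Lemma 13 show that this is possible and that all these worlds are anchored.

We prove $f(k,l)Rf(k,l+1)$ by induction on $k$. For $k=0$ it holds by construction. Let
$$a=f(k,l),\quad b=f(k,l+1),\quad a'=f(k+1,l),\quad b'=f(k+1,l+1).$$
We know that $aRb$, $aRa'$, and $bRb'$.

In the fork case, Rule 2 for $(a,b,a')$ gives $bRa'$. Rule 3 for $(b,a',b')$ then gives $a'Rb'$. In the chain case, Rule 7 for $(b,a,b')$ gives $b'Ra$. Rule 8 for $(a,b',a')$ then gives $a'Rb'$.

By item 4, the tiles at the worlds $f(k,l)$ form a tiling. ∎

*Proof of Theorem 2(1).* By Lemmas 10 and 14, the following are equivalent: The system tiles $\mathbb N^2$; $\chi$ is globally satisfiable over $\mathcal H$-free frames; $\varphi$ is satisfiable over them. Theorem 5 gives coRE-hardness.

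A tiling of $\mathbb Z_m^2$ yields one of $\mathbb Z_{4m}^2$, and hence a finite $\mathcal H$-free model for both formulas. By the second part of Theorem 5, both finite problems are undecidable. Finally, the finite model property would make $\mathsf K(\mathcal H)$-SAT recursively enumerable, and therefore decidable. ∎

### 5.7 Small models

From now on $\varphi$ is an arbitrary formula, $\Sigma$ is its set of subformulas, and $n=|\Sigma|$. A *type* is a subset of $\Sigma$ that respects the Boolean connectives. The type of a world is the set of formulas from $\Sigma$ that hold there. Write $s\leadsto s'$ if $\Box\psi\in s$ always implies $\psi\in s'$. A type $s$ is *loose* if $s\leadsto s$. We apply these notions to worlds through their types.

A labelling of a frame by types gives the actual types of a model, provided that two conditions hold:

- Every edge respects $\leadsto$.
- Whenever $\Box\psi\in\Sigma$ is missing from a label, some successor is a *witness*, that is, its label misses $\psi$.

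This is the usual induction on formulas.

Call a model *saturated* if $xRx'$ holds whenever $x\leadsto x'$ and, in addition, $x$ is loose, $x'$ is loose, or $x'\leadsto x$. Adding all these edges to a model changes no type. It also creates no new forest subframe, since each added edge is two-way or touches a world with a loop. We may therefore assume that models are saturated. The reflexive worlds are then exactly the loose ones.

An irreflexive world of a saturated model satisfies $\Box\psi\wedge\neg\psi$ for some $\Box\psi\in\Sigma$. Call the first such $\psi$ its *colour*. There are at most $n$ colours, and worlds of the same colour are never adjacent.

*Proof of Theorem 2(2).* Let $H\in\mathcal H$ be thin, with $k$ components. Then $H$ is a subframe of the forest consisting of $k$ disjoint edges. Let $M$ be a saturated $\mathcal H$-free model with a world satisfying $\varphi$. Write $W_s$ for its set of worlds of type $s$, and $A_{s,s'}$ for the set of worlds in $W_s$ that have a successor in $W_{s'}$.

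*Few witnesses suffice.* We claim that for each finite $A\subseteq A_{s,s'}$ there is a set $B\subseteq W_{s'}$ of at most $k$ worlds such that each member of $A$ sees a member of $B$.

If $s$ or $s'$ is loose, or $s'\leadsto s$, then one world suffices by saturation. Otherwise, all edges within $W_s\cup W_{s'}$ lead from $W_s$ to $W_{s'}$. Take $B$ minimal. Each $b\in B$ then has a predecessor in $A$ that sees no other member of $B$. These pairs induce $|B|$ disjoint edges, so $|B|<k$.

If $A_{s,s'}$ is nonempty, the claim says that the sets
$$\{(b_1,\dots,b_k)\in W_{s'}^k\mid xRb_j\text{ for some }j\},\qquad x\in A_{s,s'},$$
have the finite intersection property. Extend them to an ultrafilter, and take its images under the $k$ projections to $W$. We obtain ultrafilters $U_{s,s',1},\dots,U_{s,s',k}$ on $W$ that contain $W_{s'}$. For each $x\in A_{s,s'}$, one of them contains the set of successors of $x$.

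*The finite model.* Let $W'$ consist of all these ultrafilters and the principal ultrafilter of a world satisfying $\varphi$. Then $|W'|\le k4^n+1$. Label $U\in W'$ with the unique type $s$ such that $W_s\in U$.

Write $\forall^Ux\,P(x)$ for $\{x\mid P(x)\}\in U$. This quantifier commutes with all Boolean connectives. Define
$$UR'V\quad\text{iff}\quad \forall^Ux\,\forall^Vx'\,(xRx')\ \text{ or }\ \forall^Vx'\,\forall^Ux\,(xRx').$$

If $UR'V$, then $M$ has an edge between worlds of the corresponding types, so $R'$ respects $\leadsto$. Suppose that $\Box\psi$ is missing from the label $s$ of $U$. For each $x\in W_s$ there are $s'$ and $j$ such that $\psi\notin s'$ and the successors of $x$ form a member of $U_{s,s',j}$. One choice of $(s',j)$ works for a set of worlds in $U$, and then $UR'U_{s,s',j}$.

Hence the labels are the actual types of a model on $(W',R')$. This model satisfies $\varphi$ at some world. All its types occur in $M$, so it satisfies $\varphi$ globally if $M$ does.

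*No new forests.* Let $F$ be a forest that is a subframe of $(W',R')$. No member of $F$ has a loose label, since by saturation it would have a loop. So we can choose pairwise disjoint sets $B_U\in U$, for $U\in F$, that consist of irreflexive worlds.

For each edge of $F$, choose an order of the two quantifiers for which the defining statement holds. Since $F$ has no undirected cycle, these choices extend to a linear order $U_1,\dots,U_l$ of $F$. For a pair that is not in $R'$, the defining statement fails in both orders. Consequently,
$$\forall^{U_1}x_1\cdots\forall^{U_l}x_l\ \Big(\bigwedge_j x_j\in B_{U_j}\ \wedge\ \bigwedge_{j\ne j'}\big(x_jRx_{j'}\leftrightarrow U_jR'U_{j'}\big)\Big).$$
In particular, such a tuple exists, and it induces a copy of $F$ in $M$. Thus $(W',R')$ is $\mathcal H$-free.

Guessing and checking a model of this size gives the NEXPTIME bounds. ∎

### 5.8 The PSPACE cases

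Ladner [10] proved that satisfiability for $\mathsf K$ is in PSPACE, and that it is PSPACE-hard for every normal logic between $\mathsf K$ and $\mathsf{S4}$.

*Proof of Theorem 1(1).* If $H$ is not a forest, then all trees are $H$-free, and $\mathsf K(H)=\mathsf K$. If $H$ is a forest, then all reflexive frames are $H$-free, and hardness follows from Ladner's theorem. Two upper bounds remain. Let $d$ be the modal depth of $\varphi$.

Suppose that $H$ has $t$ worlds and no edge. A saturated $H$-free model has fewer than $t$ irreflexive worlds of each colour. Guess a set $N$ of at most $(t-1)n$ worlds with types that are not loose. Guess edges on $N$ that respect $\leadsto$, and verify that $N$ contains no copy of $H$.

The procedure $\mathrm{Check}(x,j)$ succeeds at once if $j=0$. Otherwise, for each $\Box\psi\in\Sigma$ missing from the type of $x$, it guesses a witness $x'$ with $x\leadsto x'$ in one of two ways:

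- It takes $x'\in N$. If $x\in N$, then the edge to $x'$ must be among those guessed.
- It creates a new world $x'$ with a loose type, and calls $\mathrm{Check}(x',j-1)$.

We accept if $\mathrm{Check}(x,d)$ succeeds for all $x\in N$, and for some $x$ whose type contains $\varphi$ and which is either in $N$ or new and loose. This takes nondeterministic polynomial space, which suffices by Savitch's theorem. A saturated model supplies successful guesses.

Conversely, an accepting run defines a frame with the guessed edges, the witness edges, and loops at all new worlds. This frame is $H$-free because $N$ is. The successors of a world checked with parameter $j$ are checked with parameter at least $j-1$. By induction on formulas, such a world agrees with its type on all formulas of depth at most $j$. So $\varphi$ is satisfied.

If $H$ is the two-world tree, then a frame is $H$-free iff each edge is two-way or touches a loop. Use the same procedure with $N=\emptyset$ and arbitrary types for new worlds. For each witness $x'$ of $x$, require that $x$ is loose, $x'$ is loose, or $x'\leadsto x$. In the resulting tree, add loops at the loose worlds, and add the edge from $x'$ back to $x$ whenever $x'\leadsto x$. The same induction applies. ∎

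### 5.9 The EXPTIME cases

In this section $H$ consists of one edge and $t\ge1$ isolated worlds. The next two lemmas prove Theorem 1(2).

**Lemma 15.** *$\mathsf K(H)$-SAT is in EXPTIME.*

*Proof.* Let $M$ be a saturated $H$-free model of $\varphi$. An irreflexive world $x$ has the *flag* $\kappa$ if there is a one-way edge, in either direction, between $x$ and a world of colour $\kappa$. Worlds of one colour are pairwise non-adjacent and $M$ is $H$-free, so:

$(*)$ A world with flag $\kappa$ is adjacent to all but at most $t-1$ worlds of colour $\kappa$.

A *profile* consists of a type that is not loose, its colour, and a set of flags. We view it as a vector of $O(n)$ bits, with one bit for each subformula, colour, and flag. A *condition* prescribes at most $2t+3$ of these bits. It is *rare* if at most $2t$ irreflexive worlds of $M$ satisfy it. An irreflexive world is *special* if it satisfies a rare condition. There are polynomially many conditions, and hence polynomially many special worlds. A profile, whether or not it occurs in $M$, is *ordinary* if it satisfies no rare condition.

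Define a labelled frame $G$ whose worlds are the special worlds, the ordinary profiles, and the loose types. Between special worlds, keep the edges of $M$. For every other pair, put an edge from $x$ to $x'$ iff $x\leadsto x'$ and one of the following holds:

- $x$ or $x'$ is loose,
- $x'\leadsto x$,
- each of the two has the flag of the other's colour.

Map each special world of $M$ to itself, each other irreflexive world to its profile, and each reflexive world to its type. This map from $M$ to $G$ preserves types and edges.

We show that $G$ is $H$-free. Suppose that $X$ is a copy of $H$ in $G$, with edge $a\to b$. No member of $X$ is loose. A failure of $x\leadsto x'$ is certified by one bit of $x$ and one bit of $x'$. Record the colour of each member of $X$. For each pair in $X$ that is not a pair of special worlds, record further bits as follows.

- For the pair $a,b$, record the failure of $b\leadsto a$ and the two flags.
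- For a non-adjacent pair, either $\leadsto$ fails in both directions, or it fails in one direction and one of the two flags is missing. Record these facts. Any two irreflexive worlds of $M$ with the recorded bits are non-adjacent.

At most $1+2(t+1)$ bits are recorded for each member. For an ordinary member, more than $2t$ irreflexive worlds of $M$ therefore have the recorded bits. Replace the ordinary members by such worlds, keeping all $t+2$ worlds distinct.

If $a$ or $b$ is ordinary, replace one such endpoint last. Distinctness excludes at most $t+1$ candidates. By $(*)$, adjacency to the other endpoint excludes at most $t-1$ more. So the endpoints can be made adjacent, and the recorded bits force the edge to be one-way in the right direction. We obtain a copy of $H$ in $M$, a contradiction.

The frame $G$ is determined by polynomially many bits: the list of rare conditions, and the profiles and edges of the special worlds. The algorithm tries all possibilities for these data. For each, it builds $G$ and verifies that $G$ is $H$-free and that its edges respect $\leadsto$. As in Pratt's type elimination [15], it then repeatedly deletes worlds that lack a witness. It accepts if a world whose type contains $\varphi$ survives.

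This takes exponential time. If the algorithm accepts, the surviving worlds form an $H$-free model of $\varphi$. For the data obtained from $M$, the image of $M$ survives. ∎

**Lemma 16.** *$\mathsf K(H)$-SAT is EXPTIME-hard.*

*Proof.* Global satisfiability over arbitrary frames is EXPTIME-complete [17]. Given an instance $\psi$, take new variables $Y,D,V,Z_1,\dots,Z_{t-1}$, called sorts, and one more new variable $q$. Obtain $\psi^*$ by recursively replacing $\Box\xi$ with $\Box(q\to\Box(V\to\xi^*))$. Let $\chi$ say that at most one sort holds, and that an edge between sorted worlds leads from $Y$ to $D$ or from $Y$ to $V$. Consider
$$\Diamond\big(Y\wedge\Diamond D\wedge\Diamond V\wedge\Box(V\to\psi^*)\big)\wedge\bigwedge_{j<t}\Diamond Z_j\wedge\bigwedge_{j=0}^4\Box^j\chi.$$

Suppose that $\psi$ holds globally in some model. Give its worlds the sort $V$, and subdivide each edge by a reflexive world satisfying $q$. Add a $Y$-world $y$ that sees all $V$-worlds and one new $D$-world. Add one world for each $Z_j$, and a reflexive root that sees these worlds and $y$. The formula holds at the root. Every edge between irreflexive worlds starts at $y$, and only $t-1$ other irreflexive worlds are non-adjacent to $y$. So the frame is $H$-free.

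Conversely, take an $H$-free model of the formula, and let $y$ witness its first conjunct. Then $y$ sees every $V$-world $v$ within distance 4 of the initial world. Otherwise $y$, a $D$-successor of $y$, the world $v$, and witnesses for the $Z_j$ would induce $H$. The nonempty set of $V$-successors of $y$ is therefore closed under moving through a $q$-world to a $V$-world. With these moves as edges, it satisfies $\psi$ globally. ∎

### 5.10 The NEXPTIME cases

Let $H$ be a thin forest with at least two edges. Let $Z$ be obtained from $H$ by deleting two edges with their endpoints. The upper bound in Theorem 1(3) follows from Theorem 2(2).

For hardness we use succinct 3-satisfiability, which is NEXPTIME-complete [14]. An instance is a circuit that maps each $i\in\{0,1\}^\ell$ to a clause of three literals, whose variables are also indexed by $\{0,1\}^\ell$. The question is whether these clauses have a common satisfying assignment.

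A modal formula can easily choose a literal from each clause. The difficulty is to compare the indices of two chosen literals, since we cannot use a large matching. We compare them one bit at a time, with the help of linear orders.

**Sorts.** Each sorted world carries a *key* in $\{0,1\}^\ell$. Write $[x]_h$ for the number formed by the first $h$ bits of the key of $x$, with $[x]_0=0$.

Sorts come in *pairs*, each with a *left* and a *right* sort. Each pair has a *level*. Level $\ell$ has the single pair $(\mathit{Pos},\mathit{Neg})$. Each pair $P$ of a lower level has a *sign* $\sigma(P)\in\{+,-\}$ and a set of sorts $\Gamma(P)$. Sorts inherit the level and sign of their pair.

Level $\ell-1$ has one pair of each sign, both with $\Gamma(P)=\{\mathit{Pos},\mathit{Neg}\}$. Each level $h<\ell-1$ has three pairs of each sign $\sigma$. Their sets $\Gamma(P)$ are:

- the left sorts of level above $h+1$, and the right sorts of level $h+1$ and sign $\sigma$;
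- the same with left and right exchanged;
- the sorts of level $h+1$ and sign $-\sigma$.

**Links.** Any two worlds of level $\ell$ have a *link* of level $\ell$. If $P$ has level $h<\ell$, then a world with sort in $P$ has a link of level $h$ to each world with sort in $P\cup\Gamma(P)$ whose key agrees with its own in bit $h+1$. In particular, each sorted world is linked to itself.

A link between a left and a right world is a *cross link*. It is directed from the higher level to the lower, and within a level from left to right. A cross link of level $h<\ell$, arising from $P$, has sign $-\sigma(P)$ if both sorts are in $P$, and sign $\sigma(P)$ otherwise. The sets $\Gamma(P)$ are chosen so that the following holds.

$(\dagger)$ Let $P$ have level $h$. A cross link with both sorts in $\Gamma(P)$ has level $h+1$, and has sign $\sigma(P)$ if $h+1<\ell$. Conversely, every cross link of level $h+1<\ell$ has both sorts in $\Gamma(P)$ for some pair $P$ of level $h$ with the same sign as the link.

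**The formula.** Let $\varphi$ express the following. Items 2–4 are imposed on all worlds of depth at most $\ell+2$.

1. The initial world starts a binary tree of depth $\ell$, whose leaves carry all $i\in\{0,1\}^\ell$. For each sort of level below $\ell$, leaf $i$ has a successor of that sort with key $i$. It also has either a $\mathit{Pos}$-successor whose key occurs positively in clause $i$, or a $\mathit{Neg}$-successor whose key occurs negatively in it. We call all these successors *main* worlds.
2. The initial world has successors that start a copy of $Z$, with a private label for each world of $Z$. Edges between these labels follow the edges of $Z$, and labelled worlds are neither sorted nor adjacent to sorted worlds.
3. An edge between linked worlds follows the direction of a cross link. There is no edge along a cross link of level 0 and sign $-$.
4. Let $P$ have level 0. If $\sigma(P)=+$, then each world with sort in $\Gamma(P)$ has a linked successor in the sort of $P$ on the opposite side. If $\sigma(P)=-$, then each left world of $P$ has a linked successor in the right sort of $P$.

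The tree is enforced in the standard way with a variable for each depth, which is compatible with loops at its worlds. The leaves evaluate the circuit with one variable per gate. There are $O(\ell)$ sorts, and a link depends only on the sorts and on one key bit. So $\varphi$ can be computed in polynomial time.

**Lemma 17.** *If $\varphi$ has an $H$-free model, then the clauses are satisfiable.*

*Proof.* Consider pairwise linked worlds $a,c$ on the left and $b,d$ on the right, of depth at most $\ell+2$. By items 2 and 3, it is impossible that exactly two disjoint pairs among them are adjacent. Together with the copy of $Z$, they would induce $H$.

We prove the following by induction on the level $h$ of $P$. If $a$ and $d$ are cross-linked main worlds with equal keys and with sorts in $\Gamma(P)$, then they are adjacent iff $\sigma(P)=+$.

Let $a$ be the left one. We find a left world $c$ and a right world $b$ with sorts in $P$ such that:

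- all four worlds are pairwise linked;
- each of the pairs $\{a,b\}$ and $\{c,d\}$ is adjacent iff $\sigma(P)=+$;
- the pair $\{c,b\}$ is adjacent iff $\sigma(P)=-$.

For $h>0$, take main worlds $c,b$ with the key of $a$, and apply $(\dagger)$ and the induction hypothesis to the three links. For $h=0$ and $\sigma(P)=+$, take the successors $b$ of $a$ and $c$ of $d$ given by item 4. For $h=0$ and $\sigma(P)=-$, take a main world $c$ with the key of $a$, and its successor $b$ given by item 4. At level 0, item 3 provides the required non-adjacencies.

The first paragraph now shows that $a$ and $d$ are adjacent if $\sigma(P)=+$, and non-adjacent if $\sigma(P)=-$. This completes the induction.

Applying the claim to both pairs of level $\ell-1$ shows that no key belongs to both a main $\mathit{Pos}$-world and a main $\mathit{Neg}$-world. Make a variable true iff it is the key of a main $\mathit{Pos}$-world. By item 1, this satisfies every clause. ∎

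**Lemma 18.** *If the clauses are satisfiable, then $\varphi$ has an $H$-free model.*

*Proof.* Fix a satisfying assignment. Take a $\mathit{Pos}$-world for each true variable, a $\mathit{Neg}$-world for each false variable, and one world for each other sort and each key. Join unlinked worlds in both directions.

Along a cross link of level $h$ between a left world $a$ and a right world $d$, put an edge in the direction of the link iff
$$[a]_h>[d]_h,\qquad\text{or}\qquad [a]_h=[d]_h\text{ and the link has sign }+.$$
Equality never occurs at level $\ell$. Add a copy of $Z$, and a binary tree of reflexive worlds with the edges required by items 1 and 2. The root satisfies $\varphi$.

A copy of $H$ would avoid the reflexive worlds, and so would have at least two edges outside $Z$. Their endpoints are pairwise linked. We would thus have left worlds $a,a'$ and right worlds $d,d'$ among which exactly the pairs $\{a,d\}$ and $\{a',d'\}$ are adjacent.

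Let $h$ be the least level of these four worlds. If $h<\ell$, let $P$ be the pair of a world of level $h$. Then all four sorts lie in $P\cup\Gamma(P)$, and all four keys agree in bit $h+1$. By $(\dagger)$, each of the four cross links has level $h$ or $h+1$. So, whether or not $h=\ell$, all four comparisons are decided by $[\,\cdot\,]_h$, and
$$[a]_h\ge[d]_h\ge[a']_h\ge[d']_h\ge[a]_h.$$

All four numbers are therefore equal. It follows that none of the four cross links has level $\ell$. The two adjacent pairs have sign $+$, and the other two have sign $-$. In particular, two disjoint pairs have sign $-\sigma(P)$. By $(\dagger)$, this sign occurs only when both sorts are in $P$. So all four sorts are in $P$, and all four cross links have the same sign, a contradiction. ∎

Lemmas 17 and 18 establish Theorem 1(3), which completes the proof of Theorem 1.
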